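\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\Wedge{{\textstyle\bigwedge}}
\newcommand\To{\longrightarrow}
\newcommand{\pgap}{\vspace{5pt}}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\VSP{VSP}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Pf{Pf}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
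\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Sums of ten cubes, their periods, and a Fano sixfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ways of writing a general cubic form in six variables as a sum of ten cubes are parametrized by a hyperk\"ahler fourfold. Ranestad and Voisin showed that its Hodge structure does not come from the cubic hypersurface, and pointed out that no description of its periods was known. We prove that they are the periods of a new Fano variety: a sixfold of Picard rank one in $\Gr(3,6)$, whose Pfaffian equations are written down directly from the cubic.

The correspondence between the two varieties is given by the Segre threefolds through ten points.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a general complex cubic form in six variables. It is a sum of ten cubes of linear forms in a 4-dimensional family of ways, and the closure of this family is the variety of sums of powers:
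$$\VSP(F)\subset \Hilb^{10}(\P^5)$$
Iliev and Ranestad \cite{IR01,IR07} discovered that it is a hyperk\"ahler 4-fold, and that by varying $F$ one obtains a locally complete polarized family.

There are three other classical families of this kind: varieties of lines on cubics, double EPW sextics, and Debarre--Voisin 4-folds. For each of them the periods can be read off from a Fano variety, namely a cubic 4-fold \cite{BD}, a Gushel--Mukai 4-fold \cite{DK}, or a hyperplane section of $\Gr(3,10)$ \cite{DV}. One would like a similar partner for $\VSP(F)$, and the first guess is the hypersurface $\{F=0\}$. Ranestad and Voisin proved that this guess is wrong \cite[Thm.~1.6]{RV}. Directly after that theorem they remark that there is no description of the periods of $\VSP(F)$, and that even the origin of its holomorphic 2-form is unclear.

Here is a variety that does work. Regard $F$ as a linear functional on $\Sym^3V$, where $V\cong \C^6$. Let $U\subset V$ be a 3-dimensional subspace, with basis $x=(x_1,x_2,x_3)$. On $\Hom(U,V)=V^3$ we have a skew form
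$$\omega_F(y,z)=F\left(\det\begin{pmatrix}x_1&x_2&x_3\\ y_1&y_2&y_3\\ z_1&z_2&z_3\end{pmatrix}\right).$$
Its kernel contains $x$, so its rank is at most 16. We define
$$P_F=\{\,U\;:\;\operatorname{rank}\omega_F\leq 14\,\}\;\subset\;\Gr(3,V).$$

\begin{keythm}\label{thmA}
For a general cubic $F$ there is an algebraic correspondence inducing an injection of Hodge structures
$$H^2(\VSP(F),\Q)_{\rm prim}(-1)\;\hookrightarrow\; H^4(P_F,\Q)$$
whose cokernel has type $(2,2)$. In particular it identifies the transcendental parts of the two sides, and it identifies $H^{2,0}(\VSP(F))$ with $H^{3,1}(P_F)$.
\end{keythm}

The closest relative of $P_F$ is the Peskine 6-fold in $\P^9$, the locus where the contraction of a trivector on $\C^{10}$ drops rank. Its Hodge structure is tied to that of the Debarre--Voisin 4-fold by work of Bernardara--Fatighenti--Manivel \cite{BFM} and Benedetti--Song \cite{BS}. Our form $\omega_F$ is also the contraction of a trivector, namely $F\circ\det$ on $V^3$. As a matrix it is the one attached by Toeplitz to a net of quadrics, see \cite{Ott}. A different way of passing from hyperk\"ahler to Fano varieties, which requires an antisymplectic involution, is studied in \cite{FMOS}.
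\pgap

For Theorem \ref{thmA} to be of any use we need to know what kind of variety $P_F$ is. The form $\omega_F$ is far from generic, so even its smoothness requires an argument.

\begin{keythm}\label{thmB}
For a general cubic $F$ the variety $P_F$ is a smooth Fano 6-fold with anticanonical bundle $\cO(1)$. It has $h^{1,1}=h^{1,3}=1$, and all other $h^{1,q}$ are zero.
\end{keythm}

Thus $P_F$ is a Fano variety of K3 type with Picard rank one; see \cite{Fat} for a survey of such varieties. For very general $F$ its K3 structure does not occur in any of the other three families (Remark \ref{disc}).

We deduce Theorem \ref{thmA} from Theorem \ref{thmB} in Section \ref{BtoA}. As in \cite{DV}, the simplicity of the very general Hodge structure reduces the problem to showing that one correspondence is non-zero. We test this on the special cubics for which $\VSP(F)$ is the Hilbert square of a K3 surface.

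\section{From B to A}\label{BtoA}

Cohomology has rational coefficients, and projective spaces parametrize lines. We put $\P^5=\P(V^\vee)$, so elements of $V$ are linear forms on $\P^5$, and we write $M=\Sym^3V^\vee$ for the 56-dimensional space of cubics $F$.

A quadric $q\in\Sym^2V$ is \emph{apolar} to $F$ if $F(qV)=0$. A subscheme of $\P^5$ is apolar to $F$ if $F$ kills all the cubics in its ideal; then all the quadrics in its ideal are apolar. A finite set of points is apolar exactly when $F$ is a linear combination of their cubes.

For two rows $x,y\in V^3$ let $x\times y$ be their vector of $2\times2$ minors, so that $\det(x;y;z)=(x\times y)\cdot z$. On $G=\Gr(3,V)$ let $U$ be the tautological subbundle, and let
$$E=(V\otimes U^\vee)/\cO$$
be the quotient by the tautological section. This bundle has rank 17 and carries the skew form $\omega_F:\Wedge^2E\to\cO(1)$. We give $P_F$ the scheme structure defined by the $16\times16$ Pfaffians.

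A point of the 25-fold $\P(E)$ is represented by a $2\times 3$ matrix $A=(x;y)$ of linear forms. The rule
$$z\mapsto F\big((x\times y)\cdot z\big),\qquad z\in V^3/\langle x,y\rangle$$
defines a section $s_F$ of a rank 16 bundle on $\P(E)$. Its zero locus
$$X_F\subset\P(E)$$
consists of the matrices whose three minors are apolar to $F$. The fibres of $X_F\to G$ are the projectivized kernels of $\omega_F$ on $E$. In the course of proving Theorem \ref{thmB} we will show:

\begin{prop}\label{blowup}
For general $F$ the section $s_F$ is transverse, $P_F$ is smooth of codimension 3, and $X_F$ is the blow-up of $G$ along $P_F$.
\end{prop}

Consequently
\begin{equation}\label{H6}
H^6(X_F)\;=\;H^6(G)\,\oplus\, H^4(P_F)(-1)\,\oplus\, H^2(P_F)(-2).
\end{equation}
By Theorem \ref{thmB} the two outer summands have type $(3,3)$. So our task is to relate $\VSP(F)$ to $X_F$.
\pgap

Call a subscheme $\Gamma\subset\P^5$ \emph{ordinary} if it consists of ten distinct points imposing independent conditions on cubics. Let
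$$\cV\subset \Hilb^{10}(\P^5)\times M$$
be the closure of the set of pairs $(\Gamma,F)$ with $\Gamma$ ordinary and apolar to $F$. It is irreducible of dimension 60, and its general fibre over $M$ is $\VSP(F)$.

For $A\in\P(E)$ let $D_A\subset\P^5$ be the subscheme defined by the minors of $A$. For general $A$ this is a Segre threefold $\P^1\times\P^2$. Over the open set where the minors have no common factor, the $D_A$ form a flat family of Cohen--Macaulay threefolds, by the Hilbert--Burch theorem. Let
$$\cZ\subset\P(E)\times\cV$$
be the closure of the set of triples $(A,\Gamma,F)$ such that $A$ lies in this open set, $\Gamma\subset D_A$, and $\Gamma$ is ordinary and apolar to $F$. It has pure dimension $25+30+10=65$. Every point of $\cZ$ satisfies the two closed conditions $\Gamma\subset D_A$ and $A\in X_F$.

Let $M^o\subset M$ be the open set over which $\cV\to M$ is smooth, and let $\cX\subset\P(E)\times M^o$ be the set of pairs $(A,F)$ such that $s_F$ has a transverse zero at $A$. The map $\cX\to M^o$ is smooth of relative dimension 9, although it need not be proper. So $\cX\times_{M}\cV$ is smooth of dimension 69, and $\cZ$ defines a cycle of codimension 4 on it. Restricting this cycle to the fibre over a general $F$ we get a map
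\begin{equation}\label{corr}
Z_*:H_6(X_F)\To H^2(\VSP(F))
\end{equation}
which is a morphism of Hodge structures up to a Tate twist.
\pgap

To show that $Z_*$ is non-trivial we use the following special cubics. Take a 6-dimensional space $W$ and a general 9-dimensional subspace $\Lambda\subset\Wedge^2W$, so that
$$S=\Gr(2,W)\cap\P(\Lambda)$$
is a K3 surface with a polarization $H$ of degree 14. Identify $V$ with $\Wedge^2W/\Lambda$. Then $\P^5$ is a linear space of skew forms $\eta$ on $W$, none of which has rank 2. The fifteen coordinates of $\eta\wedge\eta$ generate an ideal whose cubic part is a hyperplane in $\Sym^3V$, and we let $F_S$ be a functional with this kernel. For each $L\in S$ the wedge product
\begin{equation}\label{2by4}
L\otimes W/L\To V
\end{equation}
is a $2\times4$ matrix of linear forms. Its minors define a quartic scroll $\Sigma_L\subset\P^5$ apolar to $F_S$.

Everything that we need to know about $\VSP(F)$ is contained in the next statement.

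\begin{thm}[Iliev--Ranestad]\label{IR}\
\begin{enumerate}
\item For general $F$ the variety $\VSP(F)$ is a hyperk\"ahler 4-fold of $K3^{[2]}$-type, with a polarization $h$ of Beauville--Bogomolov square 38. These polarized 4-folds depend on 20 moduli.
\item The cubics $F_S$ sweep out a divisor in $M$. For general $S$ we have $F_S\in M^o$, the fibre of $\cV$ over $F_S$ is $\VSP(F_S)$, and there is an isomorphism
$$S^{[2]}\stackrel\sim\To\VSP(F_S),\qquad \xi\mapsto\Gamma_\xi$$
taking a general pair $\{L_1,L_2\}$ to $\Sigma_{L_1}\cap\Sigma_{L_2}$.
\end{enumerate}
\end{thm}

For (2) see \cite[Lem.~2.9, Thm.~3.7 and the proof of Thm.~3.17]{IR01}, and also \cite[Thm.~1.3, Lem.~2.4]{RV}. For (1) see \cite{IR07}, which corrects the statement of \cite[Thm.~3.17]{IR01}, and also \cite[Sect.~1.4]{Mon} and \cite[Sect.~1]{RV}.
\pgap

Now take $S$ very general, so $\Pic(S)=\Z H$, and fix a general point $L\in S$ together with a basis of $L$. Restricting \eqref{2by4} to a hyperplane in $W/L$ produces a $2\times 3$ matrix whose minors vanish on $\Sigma_L$, and so are apolar to $F_S$. These matrices form a subvariety
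$$\Pi\cong\P^3\;\subset\; X_{F_S}.$$
Since $S$ contains no lines, the subspaces parametrized by any $\xi\in S^{[2]}$ span a 4-dimensional subspace $W_\xi\subset W$. Put
$$\Delta=\{\,\xi\;:\;L\cap W_\xi\neq0\,\}\;\subset\; S^{[2]}.$$
We make three claims.
\begin{itemize}\setlength{\itemsep}{3pt}
\item[(a)] The section $s_{F_S}$ is transverse along $\Pi$, and the minors of a matrix in $\Pi$ have no common factor (Section \ref{scrolls}).
\item[(b)] $\Delta$ is a prime divisor of Beauville--Bogomolov square 6, and $\Gamma_\xi$ is ordinary and apolar for general $\xi\in\Delta$ (Section \ref{divisor}).
\item[(c)] If $\xi\notin\Delta$ there is no $A\in\Pi$ with $\Gamma_\xi\subset D_A$. For general $\xi\in\Delta$ there is exactly one (Section \ref{incidence}).
\end{itemize}

\begin{prop}\label{onto}
For general $F$, the composition of $Z_*$ with the orthogonal projection onto $H^2(\VSP(F))_{\rm prim}$ is surjective.
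\end{prop}

\begin{proof}
By (a), $\Pi\times S^{[2]}$ is a smooth projective 7-fold inside $\cX\times_M\cV$. Its intersection product with $\cZ$ is a 3-cycle supported on the set-theoretic intersection. By (c) this set lies over $\Delta$. By (a), (b) and (c) it has exactly one point over a general point of $\Delta$. So just one of its components dominates $\Delta$, and this component has the expected dimension 3. It therefore appears with some multiplicity $m>0$ \cite[Prop.~7.1]{Ful}. All the other components have images of dimension at most 2. Hence restricting $[\cZ]$ to $\Pi\times S^{[2]}$ and integrating over $\Pi$ gives
$$m[\Delta]\in H^2(S^{[2]}).$$

The map $\cX\to M^o$ is a submersion and $\Pi$ is compact. So over a small ball $\Omega$ around $F_S$, the inclusion of $\Pi$ extends to a continuous family of maps $j_F:\Pi\to\cX_F$. For general $F\in\Omega$ we have $\cX_F=X_F$, and $Z_*(j_{F*}[\Pi])$ is the parallel transport of $m[\Delta]$. This class has square $6m^2$. Since $6/38$ is not the square of a rational number, it is not a rational multiple of $h$. So it has a non-zero primitive part.

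By Theorem \ref{IR}(1) the very general $\VSP(F)$ has Picard rank one, and then its primitive $H^2$ is a simple Hodge structure. This proves surjectivity for very general $F\in\Omega$. Over a dense Zariski open subset of $M$ our map is a morphism of local systems, so its rank is constant there.
\end{proof}

Let $Z^*:H^6(\VSP(F))\to H^6(X_F)$ be the transpose of $Z_*$. The pairing $\int h^2\alpha\beta$ is non-degenerate on primitive classes, and $\int h^3\alpha=0$ when $\alpha$ is primitive. So Proposition \ref{onto} says that
$$H^2(\VSP(F))_{\rm prim}(-2)\To H^6(X_F),\qquad \alpha\mapsto Z^*(h^2\alpha)$$
is injective. Its components in the outer summands of \eqref{H6} vanish for very general $F$, by simplicity, and therefore for general $F$. The projection onto the middle summand is induced by an algebraic cycle, so we have an injection into $H^4(P_F)$ of the required kind. By Theorem \ref{thmB} we have $h^{4,0}(P_F)=0$ and $h^{3,1}(P_F)=1$, so the cokernel has type $(2,2)$. This proves Theorem \ref{thmA}.

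\begin{rem}\label{disc}
For very general $F$ the transcendental part of $H^4(P_F)$ has rank 22, and its only Hodge endomorphisms are scalars. So its polarization is unique up to scale, and since the rank is even, the discriminant modulo squares is an invariant of the rational Hodge structure. For a polarized 4-fold of $K3^{[2]}$-type this invariant is twice the square of the polarization. In our case it is 19. The other three classical families have polarizations of square 6, 2 and 22, which give 3, 1 and 11.
\end{rem}

\begin{rem}
We have not computed $h^{2,2}(P_F)$, so we do not claim that the cokernel in Theorem \ref{thmA} is spanned by Schubert classes. Nor do we compare the integral structures.
\end{rem}

\section{Supporting calculations}

\subsection{Polar quadrics}

For $a\in V$ let $F_a:V\to V^\vee$ be the symmetric form $(b,c)\mapsto F(abc)$. Note that $b\in\ker F_a$ if and only if $a\in\ker F_b$.

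\begin{lem}\label{polar}
A general cubic $F$ has the following properties.
\begin{enumerate}
\item Every $F_a$ with $a\neq0$ has rank at least 4, and the locus in $\P(V)$ where the rank equals 4 contains no plane.
\item There are no 2-dimensional subspaces $K_1,K_2\subset V$ such that all quadrics in $K_1K_2$ are apolar to $F$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\neq0$ the linear map $F\mapsto F_a$ is onto $\Sym^2V^\vee$. By generic smoothness, for general $F$ the family $F_a$ is transverse to the stratification by rank. Forms of rank at most 3 have codimension 6, so they do not occur, and the rank 4 locus is a smooth surface. This surface is a linear section of codimension 15 of an irreducible 17-fold in $\P^{20}$, so it is connected \cite[Sect.~3.3]{Laz}. Hence it is irreducible, and it has the same degree as the 17-fold, which is not a linear space. This proves (1).

For (2), suppose $K_1\cap K_2$ has dimension 0, 1 or 2. The pair $(K_1,K_2)$ then depends on 16, 13 or 8 parameters respectively. Counting monomials, the space $K_1K_2V$ on which $F$ would have to vanish has dimension 20, 20 or 16.
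\end{proof}

\subsection{Transversality}\label{transversality}

Let $A=(x;y)$ be a zero of $s_F$. Near $A$ the components of $s_F$ are the functions $F(\det(x;y;z))$, where $z$ runs over a fixed complement to $\langle x,y\rangle$. The differential of such a function is
$$(x',y')\mapsto F\big(x'\cdot(y\times z)\big)+F\big(y'\cdot(z\times x)\big).$$
So $s_F$ fails to be transverse at $A$ exactly when:
\begin{equation}\label{crit}
\text{there is a row $z\notin\langle x,y\rangle$ such that all $2\times2$ minors of $(x;y;z)$ are apolar to $F$.}
\end{equation}

\begin{lem}\label{factor}
If the minors of $(x;y)\in\P(E)$ have a common factor then, after column operations and after subtracting a multiple of $x$ from $y$, we have $y=(\ell,0,0)$ for some $\ell\in V$.
\end{lem}

\begin{proof}
The entries of $x$ are independent and $y\notin\C x$, so $x\times y\neq0$. Since $x\cdot(x\times y)=0$, the vector $x\times y$ is not a quadric times a constant vector. So the common factor is a linear form $\ell$. Modulo $\ell$ the two rows are proportional, and the entries of $x$ still have no common factor. Hence $y\equiv\lambda x$ modulo $\ell$ for some constant $\lambda$.
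\end{proof}

\begin{lem}\label{transverse}
For general $F$ the section $s_F$ is transverse at all of its zeros.
\end{lem}

\begin{proof}
By generic smoothness it is enough to show that the universal section, on $\P(E)\times M$, is transverse at every zero $(A,F)$ for which $F$ satisfies Lemma \ref{polar}(2). Suppose it is not. Then there is a row $z$ as in \eqref{crit}, and since the derivative in the $F$ direction also vanishes we have
$$(x\times y)\cdot z=0\quad\text{in }\Sym^3V.$$
If the minors $x\times y$ had no common factor then by Hilbert--Burch their linear syzygies would be $\langle x,y\rangle$. So they have one, and we may take $y=(\ell,0,0)$. Now $x_2z_3=x_3z_2$, so after subtracting a multiple of $x$ we have $z=(\ell',0,0)$, with $\ell'$ independent of $\ell$. The apolar minors then span $\langle\ell,\ell'\rangle\cdot\langle x_2,x_3\rangle$, contradicting Lemma \ref{polar}(2).
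\end{proof}

\subsection{Quartic scrolls}\label{scrolls}

Here we prove claim (a). For a general pair $(S,L)$ the kernel of \eqref{2by4} is a general 2-dimensional subspace, so $\Sigma_L$ is a general codimension 2 linear section of $\P^1\times\P^3$. This is the surface $\Sigma=\P^1\times\P^1$ embedded by $\cO(1,2)$. Write $R_{p,q}=H^0(\Sigma,\cO(p,q))$. Then $V=R_{1,2}$, and \eqref{2by4} is the multiplication $R_{0,1}\otimes R_{1,1}\to R_{1,2}$. If $s,t$ is our basis of $R_{0,1}$ then the points of $\Pi$ are the matrices
$$A=(sa;ta)$$
where $a=(a_1,a_2,a_3)$ is a basis for a hyperplane in $R_{1,1}$. Every non-zero combination of the two rows has independent entries. So $\Pi$ is embedded in $\P(E)$, and by Lemma \ref{factor} the minors of $A$ have no common factor.

The cubics apolar to $\Sigma$ are the functionals on the 28-dimensional space $R_{3,6}$. So the pairs consisting of such a scroll and an apolar cubic form an irreducible variety of dimension $29+28=57$. By Theorem \ref{IR}(2) the pairs $(\Sigma_L,F_S)$ depend on $55+2$ parameters, so they are dense in this variety. Claim (a) is therefore a consequence of the following lemma.

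\begin{lem}
For general $F\in R_{3,6}^\vee$ the section $s_F$ is transverse along $\Pi$.
\end{lem}

\begin{proof}
By \eqref{crit}, if transversality fails at $(sa;ta)$ then there is a row $z\in R_{1,2}^3$, not in $R_{0,1}\,a$, such that $F$ vanishes on the subspace
$$J=\{\,u\cdot(a\times z)\;:\;u\in R_{1,3}^3\,\}\;\subset\; R_{3,6}.$$
We will divide these subspaces into finitely many families, and show that in each family the number of parameters is less than $\dim J$. Then a general $F$ vanishes on none of them.

The entries of $a$ have no common factor, so $a\times z\neq0$. Write
$$a\times z=g\,n,\qquad n\in R_{p,q}^3,\quad g\in R_{2-p,\,3-q},$$
where the entries of $n$ have no common factor. Note that $a\cdot n=0$.

First we bound $\dim J$. If $u\in R_{1,3}^3$ satisfies $u\cdot n=0$ then $a\times u=g'n$ for some $g'\in R_{2-p,\,4-q}$, and $g'=0$ only when $u\in R_{0,2}\,a$. Since $R_{1,3}^3$ has dimension 24, we get
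\begin{equation}\label{dimJ}
\dim J\;\geq\;21-(3-p)(5-q).
\end{equation}

Next we bound the number of choices for $n$. The image of $a\cdot:R_{p,q}^3\to R_{p+1,q+1}$ has codimension at most one. Indeed if the $a_i$ have a common zero then we can take them to be three monomials, and the image contains all monomials but one. The remaining hyperplanes in $R_{1,1}$ form a single dense orbit of $GL_2\times GL_2$, so for them the statement follows by semicontinuity. Hence the solutions of $a\cdot n=0$ form a space of dimension at most
$$3(p+1)(q+1)-(p+2)(q+2)+1\;=\;2pq+p+q.$$
In particular $(p,q)\neq(0,0)$. Adding up the parameters for $\langle a\rangle$, $[n]$ and $[g]$, we see that $J$ depends on at most
$$1+2pq+p+q+(3-p)(4-q)$$
parameters. This is less than the bound \eqref{dimJ} when $4pq-8p-5q+7<0$. For $0\leq p\leq2$ and $0\leq q\leq3$ that leaves only two cases.
\begin{itemize}\setlength{\itemsep}{3pt}
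\item $(p,q)=(2,3)$. Here $\dim J\geq19$. But $J$ is determined by $\langle a\rangle$ and by the line spanned by $z$ modulo $R_{0,1}\,a$, which is $3+15=18$ parameters.
\item $(p,q)=(0,1)$. Here the entries of $n$ span $R_{0,1}$, so $J=gR_{1,4}$ has dimension 10. It is determined by $[g]\in\P(R_{2,2})$, which is 8 parameters.\qedhere
\end{itemize}
\end{proof}

\subsection{The divisor \texorpdfstring{$\Delta$}{Delta}}\label{divisor}

Here we prove claim (b). Let $2\delta$ be the class of the exceptional divisor in $S^{[2]}$. The spaces $W_\xi^\vee$ are the fibres of the tautological bundle on $S^{[2]}$ associated to the dual universal subbundle on $S$, which has rank 2 and determinant $H$. So they form a bundle with first Chern class $H-2\delta$. The locus $\Delta$ is where the determinant of $W_\xi\to W/L$ vanishes, so it is cut out by a section of this class, and the square of this class is $14-8=6$.

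For fixed $\xi$, the condition $L\cap W_\xi\neq0$ says that a certain skew form of rank 2 vanishes on $L$. It cannot hold for all $L\in S$, because $S$ spans $\P(\Lambda)$ and $\P^5$ contains no forms of rank 2. So for general $L$, the divisor $\Delta$ has no component inside any proper closed subset of $S^{[2]}$ that is fixed in advance.

In particular $\Delta$ does not contain the exceptional divisor. Every other prime divisor has a class in which the coefficient of $H$ is a positive integer, as one sees by passing to $S\times S$. So $\Delta$ is reduced and irreducible.

Finally, a general $\Gamma\in\VSP(F_S)$ consists of ten distinct points and is apolar. It is ordinary, since otherwise $F_S$ would be a sum of nine cubes, and adding an arbitrary tenth point would give $\dim\VSP(F_S)\geq5$. By the second paragraph the same holds at a general point of $\Delta$.

\subsection{Incidence}\label{incidence}

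Here we prove claim (c). Fix a volume form on $W$, and write $\eta^*\in\Wedge^2W$ for the bivector corresponding to $\eta\wedge\eta$. It vanishes nowhere on $\P^5$. Up to non-zero constants we have the standard identities
\begin{equation}\label{adjugate}
\eta^*\wedge\eta^*=\Pf(\eta)\,\eta\qquad\text{and}\qquad \eta\circ\eta^*=\Pf(\eta)\,\mathrm{id}.
\end{equation}
When $\eta$ has rank 4, the bivector $\eta^*$ is the Pl\"ucker vector of $\ker\eta$.

\begin{lem}\label{lengthtwo}
Let $R\subset\Wedge^2W$ be a subspace of dimension at most 2 consisting of decomposable bivectors. Then a finite subscheme $\Gamma\subset\P^5$ on which $\eta^*$ takes values in $R$ has length at most 2.
\end{lem}

\begin{proof}
There is a non-zero $w\in W$ with $R\subset w\wedge W$. By \eqref{adjugate} we have $\Pf(\eta)=0$ on $\Gamma$, and hence $\eta\circ\eta^*=0$ on $\Gamma$. Since $\eta^*$ is nowhere zero and lies in $w\wedge W$, its image contains $w$. So $\eta(w,-)=0$ on $\Gamma$, which means that $\Gamma$ lies in the projectivization of $(\Lambda+w\wedge W)^\perp$. This vector space has dimension
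$$1+\dim\big(\Lambda\cap(w\wedge W)\big)\;\leq\;2$$
because $S$ contains no lines.

If $\Gamma$ has length at least 3 it therefore spans a line, and $\eta^*$, being quadratic, takes values in $R$ on the whole line. It has no zeros, so it maps the line two-to-one onto $\P(R)$. Then two distinct forms on the line have the same kernel. So all the forms on the line have this kernel, and the map is constant, a contradiction.
\end{proof}

Each $\alpha\in\Wedge^2W^\vee$ gives a quadric $\langle\alpha,\eta^*\rangle$ on $\P^5$. Since every $\eta\in\P^5$ vanishes on $\Wedge^2L$, expanding $\eta\wedge\eta$ shows that the minors of \eqref{2by4} are the quadrics given by $\Wedge^2L^\perp$. A point of $\Pi$ corresponds to the kernel of a non-zero $\phi\in L^\perp$, and the minors of this matrix $A_\phi$ are the quadrics given by $\phi\wedge L^\perp$.

For $\xi\in S^{[2]}$ let $R_\xi\subset\Wedge^2W_\xi$ be the orthogonal, under the wedge product, of the 2-dimensional subspace spanned by $\xi$. The wedge product is not identically zero on that subspace, so it has rank at least 3 on the 4-dimensional space $R_\xi$. Thus:
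\begin{equation}\label{noplane}
\text{a subspace of $R_\xi$ consisting of decomposable bivectors has dimension at most 2.}
\end{equation}
If $\xi=\{L_1,L_2\}$ then $R_\xi=L_1\wedge L_2$, which is the annihilator of $\Wedge^2L_1^\perp+\Wedge^2L_2^\perp$. So by Theorem \ref{IR}(2), the restriction of $\eta^*$ to $\Gamma_\xi$ takes values in $R_\xi$ for general $\xi$. This is a closed condition, so it holds for all $\xi$. Now we treat the two halves of claim (c).

\begin{itemize}\setlength{\itemsep}{6pt}
\item Suppose $\xi\notin\Delta$, so $L^\perp\to W_\xi^\vee$ is an isomorphism. If the minors of $A_\phi$ vanish on $\Gamma_\xi$, then on $\Gamma_\xi$ the bivector $\eta^*$ is killed by $\phi\wedge W_\xi^\vee$. So it takes values in
$$R_\xi\cap\Wedge^2(W_\xi\cap\ker\phi).$$
Since $W_\xi\cap\ker\phi$ is 3-dimensional, this space consists of decomposable bivectors. As $\Gamma_\xi$ has length 10, this contradicts \eqref{noplane} and Lemma \ref{lengthtwo}.

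\item Suppose $\xi=\{L_1,L_2\}$ is a general point of $\Delta$, so $\Gamma_\xi$ is reduced and $L_1\neq L$. We first check that $L\not\subset W_\xi$. Otherwise $L_2$ lies in $S\cap\Gr(2,L\oplus L_1)$. This set is finite, since it spans at most a $\P^5$ whereas every curve on $S$ spans at least a $\P^7$. So such $\xi$ form at most a surface.

Hence $L\cap W_\xi$ is spanned by one vector $w$, and up to scale there is a unique $\phi\in L^\perp$ that vanishes on $W_\xi$. For this $\phi$ the minors of $A_\phi$ do vanish on $\Gamma_\xi$.

Suppose that they also vanish for some $\phi$ which is non-zero on $W_\xi$. For $\eta\in\Gamma_\xi$ the bivector $\eta^*\in\Wedge^2W_\xi$ is degenerate, so $\eta$ has rank 4 and $\ker\eta\subset W_\xi$. If $w\notin\ker\eta$ then $L^\perp$ surjects onto $(\ker\eta)^\vee$, and the vanishing of the minors forces $\ker\eta\subset\ker\phi$. So $\eta^*$ lies in one of the two spaces
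$$R_\xi\cap(w\wedge W_\xi)\qquad\text{or}\qquad R_\xi\cap\Wedge^2(W_\xi\cap\ker\phi).$$
By \eqref{noplane} and Lemma \ref{lengthtwo} this allows at most four points, instead of ten.
\end{itemize}

\section{The proof of Theorem B}

We first show that $\omega_F$ degenerates no further than a generic skew form would. After that we can use the usual resolutions of Pfaffian ideals, and the Hodge numbers follow from Bott's theorem.

\subsection{The rank of \texorpdfstring{$\omega_F$}{omega}}

\begin{prop}\label{rank14}
For general $F$ the form $\omega_F$ has rank at least 14 at every point of $G$.
\end{prop}

\begin{proof}
We only consider cubics that satisfy Lemma \ref{polar}(1). Choose a basis $x$ of $U$ and put $Q_i=F_{x_i}$. The kernel of $\omega_F$ on $V^3$ is
$$N=\{\,y\in V^3\;:\;Q_iy_j=Q_jy_i\text{ for all }i,j\,\}.$$
It has even dimension and it contains $x$. We must show that the cubics with $\dim N\geq6$ for some $U$ depend on fewer than 56 parameters. Note that the pair $(F,x)$ is determined by the three forms $Q_i$, the vector $x\in N$, and 10 further parameters, because two cubics with the same $x$ and the same $Q_i$ differ by an element of $\Sym^3(V/U)^\vee$.
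\pgap

\emph{Case 1: some $F_t$ with $t\in U$ is invertible.} For a general basis $x$ the form $Q_1$ is invertible. Then $y\in N$ is determined by $y_1$, which can be any vector killed by the commutator of $T=Q_1^{-1}Q_2$ and $T'=Q_1^{-1}Q_3$ (compare \cite{Ott}). So $\dim N=6$, and $T,T'$ are commuting operators which are self-adjoint for $Q_1$.

Such pairs depend on at most 27 parameters. This is known \cite{BPV}, and can be seen as follows. The bracket with $T$ gives a map from self-adjoint to skew-adjoint operators, and another in the opposite direction. Up to sign they are transposes, so they have the same rank, which is the dimension of the orbit of $T$ under the orthogonal group. Hence the commuting pairs with $T$ in a given orbit form a variety of dimension 21. Similar self-adjoint operators are orthogonally similar, so there are finitely many orbits with a given characteristic polynomial. This gives the bound $21+6$.

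Allowing 21 parameters for $Q_1$, and subtracting 9 for the choice of basis, we find that $F$ depends on at most
$$21+27+6+10-9=55$$
parameters.
\pgap

\emph{Case 2: every $F_t$ with $t\in U$ is singular.} By Lemma \ref{polar}(1) a general $F_t$ has rank 5. Take $x_1=t$, let $a$ span the kernel of $Q_1$, and put
$$\lambda=\dim\langle Q_2a,Q_3a\rangle=\dim F_a(U).$$
We have $\lambda\geq1$ since $F_a$ has rank at least 4. For $y\in N$ the equations $Q_jy_1=Q_1y_j$ show that $y_1$ is annihilated by $Q_2a$ and $Q_3a$. The solutions with $y_1=0$ are the rows $(0,\alpha a,\beta a)$ with $\beta Q_2a=\alpha Q_3a$. So
$$\dim N\leq(6-\lambda)+(2-\lambda).$$
It follows that $\dim N=6$ and $\lambda=1$, and that $\ker F_a$ is a 2-dimensional subspace of $U$.

Consider the rational map $v:\P(U)\dashrightarrow\P(V)$ sending $t$ to $\ker F_t$. We have just seen that the closures of its general fibres are lines, namely $\P(\ker F_a)$. Two of these lines can meet only at one of the finitely many points where $v$ is undefined, so they form the pencil of lines through some point. Choose a new basis $x$ of $U$ so that this point is $[x_3]$. Then the image of $v$ lies in $\P(\ker F_{x_3})$, which is at most a line. So $v$ is the projection from $[x_3]$ followed by an isomorphism of lines:
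$$v(t_1x_1+t_2x_2+t_3x_3)=t_1w_1+t_2w_2$$
for two independent vectors $w_1,w_2$. The equation $F_t\,v(t)=0$ becomes
$$Q_3w_1=Q_3w_2=0,\qquad Q_1w_1=Q_2w_2=0,\qquad Q_1w_2+Q_2w_1=0.$$
There are 12 parameters for $(w_1,w_2)$, and then 10 for $Q_3$. There are 14 for $Q_1$, which kills $w_1$ and satisfies $Q_1(w_2,w_2)=0$. After that there are 10 for $Q_2$, whose values on $w_1$ and $w_2$ are prescribed. Our choices of the basis $x$ and of the scale of $(w_1,w_2)$ account for $7+1$ parameters. So $F$ depends on at most
$$12+10+14+10+6+10-8=54$$
parameters.
\end{proof}

\subsection{The blow-up}

\begin{proof}[Proof of Proposition \ref{blowup}]
Transversality is Lemma \ref{transverse}. Away from $P_F$ the form $\omega_F$ has rank 16 on $E$, so $X_F\to G$ is an isomorphism there.

Near a point of $P_F$, Proposition \ref{rank14} lets us split $E$ as the orthogonal sum of a non-degenerate bundle of rank 14 and a trivial bundle of rank 3. On the second summand $\omega_F$ is given by three functions $p=(p_1,p_2,p_3)$, and these generate the ideal of $P_F$. The scheme $X_F$ lies in the projectivization of this summand, where it has equations $p\times y=0$ with $[y]\in\P^2$.

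Transversality at $[y]$ says that $dp$ maps the tangent space of $G$ onto $\C^3/\langle y\rangle$. This holds for every $y$, so the image of $dp$ is not contained in any plane, and $dp$ is surjective. Hence $P_F$ is smooth of codimension 3, and $p\times y=0$ are the equations of its blow-up.
\end{proof}

\subsection{Two resolutions}

Let $I$ be the ideal sheaf of $P_F$. Since $\det E=\cO(6)$, the Pfaffians of $\omega_F$ form a section of $\Wedge^{16}E^\vee(8)=E(2)$. The Buchsbaum--Eisenbud resolution \cite{BE} is
\begin{equation}\label{resI}
0\To\cO(-5)\To E(-3)\stackrel{\omega_F}{\To}E^\vee(-2)\To I\To0.
\end{equation}
The canonical bundle of $G$ is $\cO(-6)$, so dualizing \eqref{resI} shows that the canonical bundle of $P_F$ is $\cO(-1)$.

We also need the resolution of the square of a Pfaffian ideal, due to Boffi and S\'anchez \cite{BoS}:
\begin{equation}\label{resI2}
0\To\big(\Wedge^2E\big)(-6)\To\frac{E\otimes E^\vee}{\cO}(-5)\To\big(\Sym^2E^\vee\big)(-4)\To I^2\To0.
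\end{equation}
This is the symmetric square of the two-term complex $E(-3)\to E^\vee(-2)$, with the identity of $E$ divided out of the middle term. Its exactness can be checked in the local model above. The non-degenerate summand contributes a contractible complex, and what remains is the linear resolution of $(p_1,p_2,p_3)^2$, with ranks 3, 8 and 6.

\subsection{Hodge numbers}

Write $\mathbb S^\alpha U^\vee$ for the Schur functor of weight $\alpha=(\alpha_1\geq\alpha_2\geq\alpha_3)$, and put $U^\perp=(V/U)^\vee$. By Bott's theorem \cite[Ch.~4]{Wey}, $\mathbb S^\alpha U^\vee$ is acyclic when one of the numbers $\alpha_1+5$, $\alpha_2+4$, $\alpha_3+3$ lies in $\{2,1,0\}$, and $\mathbb S^\alpha U^\vee\otimes U^\perp$ is acyclic when one of them lies in $\{3,1,0\}$. We use these special cases:
\begin{itemize}\setlength{\itemsep}{3pt}
\item[(i)] $\mathbb S^\alpha U^\vee$ is acyclic if $\alpha_1\in\{-4,-5\}$ or $\alpha_2\in\{-2,-3\}$.
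\item[(ii)] $\mathbb S^\alpha U^\vee\otimes U^\perp$ is acyclic if $\alpha_1\in\{-2,-5\}$ or $\alpha_2=-3$.
\end{itemize}

\begin{lem}\label{acyclic}
The sheaves $I$ and $I\otimes\Omega_G$ are acyclic.
\end{lem}

\begin{proof}
The terms of \eqref{resI} are built, by short exact sequences, from copies of
$$\cO(-5),\qquad \cO(-3),\quad U^\vee(-3),\qquad\cO(-2),\quad U(-2).$$
These are all acyclic by (i). Now tensor them with $\Omega_G=U\otimes U^\perp$. The resulting summands have $\alpha_1=-5$ for the first bundle, $\alpha_2=-3$ for the next two, and $\alpha_1=-2$ for the last two. So they are acyclic by (ii).
\end{proof}

\begin{lem}\label{Isquared}
We have $H^5(G,I^2)=\C$, and $I^2$ has no other cohomology.
\end{lem}

\begin{proof}
The bundle $(\Sym^2E^\vee)(-4)$ is built from copies of $U(-4)$ and summands of $(U\otimes U)(-4)$, which have $\alpha_1=-4$. The middle bundle of \eqref{resI2} is built from the twists by $\cO(-5)$ of $\cO$, $U$, $U^\vee$ and $U\otimes U^\vee$, whose summands have $\alpha_1\in\{-4,-5\}$. So both are acyclic, and
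$$H^i(I^2)=H^{i+2}\big((\Wedge^2E)(-6)\big).$$
Next we twist the exact sequence
$$0\To\cO\To V\otimes U^\vee\To\Wedge^2(V\otimes U^\vee)\To\Wedge^2E\To0$$
by $\cO(-6)$. The summands of the two middle terms then have $\alpha_1\in\{-4,-5\}$, so they are acyclic as well. Hence $H^i(I^2)=H^{i+4}(\cO(-6))$, and $\cO(-6)$ is the canonical bundle of the 9-fold $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $I$ is acyclic we have $H^0(\cO_{P_F})=\C$, so $P_F$ is non-empty and connected. We have already seen that it is smooth of dimension 6, with anticanonical bundle $\cO(1)$.

Consider the conormal sequence
$$0\To I/I^2\To\Omega_G|_{P_F}\To\Omega_{P_F}\To0.$$
By Lemma \ref{acyclic} the middle term has the same cohomology as $\Omega_G$, which is one copy of $\C$ in degree 1. By Lemmas \ref{acyclic} and \ref{Isquared} the cohomology of the first term is one copy of $\C$ in degree 4. So $H^q(\Omega_{P_F})$ is 1-dimensional for $q=1$ and $q=3$, and is zero otherwise.
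\end{proof}

\begin{rem}
This calculation identifies $H^{1,3}(P_F)$ with the top cohomology of the canonical bundle of $G$. Together with Theorem \ref{thmA}, it traces the conjugate of the symplectic form on $\VSP(F)$ back to the fundamental class of the Grassmannian.
\end{rem}

\end{document}
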